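\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\begin{center}
{\large Bounds on the number of frequencies and absence of chaos\\
for localized excitations in nonlinear lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT\\
We study the solutions of nonlinear Hamiltonian lattices which stay exponentially localized, with no assumption on their time dependence. For every finite-range lattice in $d$ dimensions without a flat phonon band, we prove that the solutions of bounded amplitude which decay at a given rate outside a region of radius $R$ form a set of box dimension at most $CR^d$. The number of independent frequencies of a localized excitation obeys the same bound. The order $R^d$ of the dimension is optimal, and a flat band can make the dimension infinite. For nearest neighbour lattices with a strictly convex interaction we prove in addition that the motion on this set has zero topological entropy. Thus exact exponentially localized excitations are never chaotic. The results need neither generic potentials, nor small amplitudes, nor weak coupling.

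\medskip
\noindent PACS numbers: 63.20.Pw; 63.20.Ry; 05.45.-a

\section{Introduction}

A nonlinear lattice can keep energy on a few sites for all times, although its small oscillations are travelling waves. Time-periodic nonlinear localized excitations (NLEs), or discrete breathers, were proved to exist at weak coupling by MacKay and Aubry \cite{ma94}, and are by now well understood \cite{fw98}. It is natural to ask how much more complicated a motion can be if it is to stay localized.

Flach \cite{f94} addressed this question for chains. He assumed that the NLE moves on a torus of finite dimension $n$, and linearized the equations for its Fourier components in the tails. For $n\ge2$ infinitely many combination frequencies fall into the phonon band, and he concluded that only $n=1$ is possible. Two points were left open. The first is the assumption itself, which excludes infinitely many frequencies and chaotic motion from the start. Chaotic NLEs are judged implausible in \cite{f94}, without proof. The second is that a resonant component is also driven by the nonlinear terms. The tail analysis shows that its radiated amplitude has to vanish, and does not show that it cannot vanish. Resonance arguments therefore concern generic systems, as do the later results on structural instability and radiation damping \cite{f95,s93,sw99}.

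Outside their range one does find complicated localized motions. Quasiperiodic NLEs exist in the Ablowitz--Ladik and discrete nonlinear Schr\"odinger lattices \cite{cbg95,ja97}. When phonons do not propagate, one finds tori of high dimension for purely anharmonic coupling \cite{y02}, and of infinite dimension for disordered lattices \cite{fsw86} and hyperbolic backgrounds \cite{fls}. Long-lived chaotic breathers are observed in finite chains \cite{cdrt98}. The closest general result we know is due to Aubry and Schilling \cite{as09}. For an anharmonic subsystem embedded in a harmonic lattice, they show that the asymptotic velocity spectrum cannot overlap with that of the memory kernel of the lattice. They leave open the possibility of weakly chaotic motion.

In this paper we prove restrictions on exponentially localized motion which hold for {\sl every} anharmonic potential of a given class. We show that these motions form a finite-dimensional set, whose dimension is at most proportional to the number of excited particles. This proves the finiteness of $n$ assumed in \cite{f94}, and bounds $n$. We then show that the entropy vanishes.

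Finite dimension is familiar for dissipative systems, where it comes from a squeezing property of the flow \cite{m81,mp02}. Our system is conservative, and the squeezing has to be extracted from the absence of radiation. To do so we close a long piece of a trajectory into a loop and count the zeros of a Floquet determinant. Counting by determinants and Jensen's formula is borrowed from the theory of resonances \cite{z89}; for Floquet determinants on lattices see \cite{k21}. The new ingredients are the closing argument and the use of a left inverse which is holomorphic across the whole phonon spectrum, band edges included.

\section{Formulation of the problem}

We consider a lattice $\Z^d$ with $\nu$ degrees of freedom per cell, $X_l,P_l\in\R^\nu$, and the Hamiltonian
\begin{equation}
H=\sum_l\Big(\tfrac12|P_l|^2+U\big((X_{l+m})_{|m|\le l_0}\big)\Big).\label{ham}
\end{equation}
Here $|l|=|l_1|+\dots+|l_d|$, the function $U$ is of class $C^3$, and $X=0$ is an equilibrium. The equations of motion are
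\begin{equation}
\ddot X+MX+N(X)=0.\label{eom}
\end{equation}
The dynamical matrix $M$ is symmetric, translation invariant and of finite range, and we assume $M\ge0$. Each component of $N$ is a $C^2$ function of finitely many neighbours, which vanishes at $0$ together with its gradient. The squared phonon frequencies are the eigenvalues of the Fourier symbol $\hat M(q)$. A {\sl flat band} is a number $E$ such that $\det(\hat M(q)-E)=0$ for all $q$.

The main example is the nearest neighbour lattice with $\nu=1$,
\begin{equation}
H=\sum_l\Big(\tfrac12P_l^2+V(X_l)+\sum_{i=1}^d\Phi(X_{l+e_i}-X_l)\Big),\label{nn}
\end{equation}
where $V,\Phi\in C^3$, $V'(0)=0$, $v_2=V''(0)\ge0$ and $\phi_2=\Phi''(0)>0$. Its phonon frequencies satisfy $\omega_q^2=v_2+4\phi_2\sum_i\sin^2(q_i/2)$, so there is no flat band. For $d=1$ this is the model of \cite{f94}.

Let us fix an amplitude $A>0$, a decay rate $\beta>0$ and a radius $R\ge1$. A state $x=(X,P)$ will be called {\sl confined} if
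\begin{equation}
|X_l|+|P_l|\le A\,g_l,\qquad g_l=\min\big(1,e^{-\beta(|l|-R)}\big).\label{conf}
\end{equation}
We denote by $K_T$ the set of initial states of solutions which are confined for $0\le t\le T$. We denote by $K$ the corresponding set for all $t\in\R$. It is invariant and compact in $\ell^2\times\ell^2$, whose norm $\|\cdot\|$ we use to measure distances. Every NLE which decays exponentially, uniformly in time, lies in such a set $K$.

Throughout, $C$ and $c$ are positive constants which depend only on the lattice, $A$ and $\beta$. Constants which may also depend on $R$ are written $C_R$.

\begin{theorem}\label{t1}
Let the lattice \eqref{ham} have no flat band. For every $T>0$ the set $K_T$ can be covered by $C_R\exp(CR^dT)$ sets of diameter at most $C_Re^{-cT}$. In particular the upper box dimension of $K$ is at most $CR^d$.
\end{theorem}

\begin{theorem}\label{t2}
For the lattice \eqref{nn} let $\Phi'$ be strictly increasing. Then the flow on $K$ has zero topological entropy.
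\end{theorem}

We will need a few elementary estimates. Let $\ell^2_b$ be the space with norm $\|f\|_b^2=\sum_le^{2b|l|}|f_l|^2$, and fix
\begin{equation}
\epsilon=1/100,\qquad b=\epsilon\beta/4.
\end{equation}
We also write $g$ for multiplication by $g_l$. By Taylor's formula, the displacements $X,Y$ of confined states satisfy
\begin{gather}
DN(X)=g\tilde B,\qquad\|\tilde B\|\le C,\label{n1}\\
\|N(Y)-N(X)-DN(X)(Y-X)\|_b\le C\|Y-X\|\,\|Y-X\|_b.\label{n2}
\end{gather}
The same holds with $b=0$. The difference $w$ of two confined solutions obeys $\|\ddot w\|\le C\|w\|$. Gronwall's and Sobolev's inequalities then give, with $L$ independent of $R$,
\begin{gather}
\|x(t)-y(t)\|\le e^{L|t-s|}\|x(s)-y(s)\|,\label{lip}\\
\|x(t)-y(t)\|^2\le C\int_{t-1}^t\|X(s)-Y(s)\|^2\,ds.\label{obs}
\end{gather}

For a trace class operator $S$ with singular values $s_j$ we put $\cL(S)=\sum_j\ln(1+s_j)$. We use the standard inequalities \cite{simon}
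\begin{equation}
\begin{gathered}
\ln|\det(1+S)|\le\cL(S)\le\|S\|_{\rm tr},\qquad \cL(S)\le\operatorname{rank}S\cdot\ln(1+\|S\|),\\
\cL(S+S')\le\cL(S)+\cL(S'),\qquad\cL(SB)\le\max(1,\|B\|)\,\cL(S).
\end{gathered}\label{L}
\end{equation}

\section{The linear lattice across the phonon band}

The resolvent $(M-z^2)^{-1}$ is singular when $z$ is a phonon frequency, and has branch points at the band edges. To recover an exponentially localized $f$ from $(M-z^2)f$, however, we need only a left inverse. Let us show that it can be chosen free of singularities. This is the only place in the proof of Theorem~\ref{t1} where flat bands are excluded.

\begin{lemma}\label{l1}
There is $\rho\in(0,\frac12]$, independent of $R$, with the following property. Let $|\zeta_0|\le\rho/3$ and $\im\zeta_0=\rho/4$. For each $\omega\in\R$ there are operators $G_\omega(\zeta):\ell^2_b\to\ell^2$, holomorphic in $|\zeta|<2\rho$, such that
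\begin{enumerate}
\item[a)] $G_\omega(\zeta)\,(M-(\omega+\zeta)^2)f=f$ for all $f\in\ell^2_b$;
\item[b)] $G_\omega(\zeta_0)=(M-(\omega+\zeta_0)^2)^{-1}$;
\item[c)] $\|G_\omega(\zeta)\|\le C/(1+\omega^2)$;
\item[d)] $\cL(G_\omega(\zeta)g)\le CR^d\ln(2/|\im\zeta|)/(1+\omega^2)$ for $|\zeta|\le\rho$, $\im\zeta\ne0$.
\end{enumerate}
The constants do not depend on $\zeta_0$.
\end{lemma}

\noindent{\sl Proof.} Put $z=\omega+\zeta$, $z_0=\omega+\zeta_0$ and $\omega_*=\|M\|^{1/2}+2$. For $|\omega|\ge\omega_*$ we take the resolvent itself. Then d) follows from $\sum_lg_l\le CR^d$.

For $|\omega|\le\omega_*$ we use Malgrange's device of averaging over complex circles \cite{horm}. Fix a real pair $(q_0,\omega_0)$ with $|\omega_0|\le\omega_*$. The entire function $\det(\hat M(q)-\omega_0^2)$ is not identically zero, so it has isolated zeros on some complex line through $q_0$ with a real direction. Hence there is $v\in\R^d$ with $|v_i|\le b/2$ such that $\hat M(q_0+\tau v)-\omega_0^2$ is invertible for all $|\tau|=1$. The inverse stays bounded if $q_0$ and $\omega_0$ are replaced by a nearby real $q$ and a nearby complex $z$.

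By compactness we find $\rho$ and a finite list of vectors such that, for every $(q,\omega)$, one of them gives a uniformly bounded inverse for all $|\zeta|<2\rho$. We choose $v=v(q,\omega)$ from this list, measurably in $q$ and independently of $\zeta$, and define
\begin{equation}
\widehat{G^0f}(q)=\frac1{2\pi}\int_0^{2\pi}\big(\hat M(q+e^{i\theta}v)-z^2\big)^{-1}\hat f(q+e^{i\theta}v)\,d\theta.
\end{equation}
For $f\in\ell^2_b$ the function $\hat f$ is holomorphic for $|\im q_i|<b$, and bounded by $C\|f\|_b$ for $|\im q_i|\le b/2$. Thus $G^0:\ell^2_b\to\ell^2$ is bounded and holomorphic in $\zeta$. The mean value property gives $G^0(M-z^2)f=f$. Since $M\ge0$ we have
\begin{equation}
\|(M-z^2)^{-1}\|\le|\im z|^{-2}.\label{res}
\end{equation}
Therefore the operator
\begin{equation}
G=G_\omega(\zeta)=(M-z_0^2)^{-1}\big[1+(z^2-z_0^2)G^0\big]
\end{equation}
satisfies a), b) and c).

To obtain d), let $\chi$ be the indicator of $|l|\le2R$ and $G'=(M-z^2)^{-1}$. Applying a) to the finitely supported vector $\chi G'gf$ we get
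\begin{equation}
Gg=\chi G'g-G[M,\chi]G'g+G(1-\chi)g.
\end{equation}
The first term has rank at most $CR^d$ and norm at most $|\im\zeta|^{-2}$. The second has rank at most $CR^{d-1}$ and norm at most $Ce^{2bR}|\im\zeta|^{-2}$. The third has trace norm at most $C\sum_{|l|>2R}e^{b|l|}g_l\le C$, because $g_l\le e^{-\beta|l|/2}$ there. Now d) follows from \eqref{L}. \hfill$\square$

\section{Localized solutions of the linearized equations}

Let us now show that the equations linearized about a confined solution cannot have many independent solutions which remain localized over a long time.

\begin{lemma}\label{l2}
There is an integer $D\le CR^d$ such that the following is impossible for $r\ge C_R$ and $T=r/(2\rho)$. The operators $B(t)=g\tilde B(t)$ are continuous in $t$ and satisfy \eqref{n1}. The $C^2$ functions $w_1,\dots,w_D:[1,T]\to\ell^2_b$ satisfy
\begin{equation}
\|w_j\|_b+\|\dot w_j\|_b\le e^{\epsilon r},\qquad\|\ddot w_j+Mw_j+Bw_j\|_b\le e^{-2r/3}.\label{hyp}
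\end{equation}
There are $\psi_j\in L^2([T-1,T];\ell^2)$ of norm at most $e^{\epsilon r}$ with $\int_{T-1}^T\langle w_i,\psi_j\rangle\,dt=\delta_{ij}$.
\end{lemma}

\noindent{\sl Proof.} Suppose that such functions exist. We first make them periodic. On $[0,1]$ we put $B=0$, and define $w_j$ as the cubic polynomial in $t$ which joins the data $(w_j,\dot w_j)(T)$, placed at $t=0$, to the data $(w_j,\dot w_j)(1)$. Then $w_j$ is $C^1$ and piecewise $C^2$ on the circle of length $T$. The error $h_j=\ddot w_j+Mw_j+Bw_j$ has $\ell^2_b$ norm at most $Ce^{\epsilon r}$ on $[0,1]$, and at most $e^{-2r/3}$ elsewhere.

On the space of $T$-periodic square integrable functions with values in $\ell^2$ we introduce $\mathcal D(\zeta)=(\partial_t-i\zeta)^2+M$ and
\begin{equation}
(\mathcal S(\zeta)f)(t)=\sum_{j=1}^Dh_j(t)\int_{T-1}^Te^{i\zeta(t+T-s)}\langle f(s),\psi_j(s)\rangle\,ds,\qquad0\le t<T.
\end{equation}
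The scalar product is linear in its first argument. The operator $\mathcal S$ has rank at most $D$. It measures $f$ at the end of one period and supplies the errors $h_j$ during the next, with the delay $t+T-s\in[t,t+1]$. On the Fourier mode $e^{-i\omega_kt}$, where $\omega_k=2\pi k/T$, the operator $\mathcal D(\zeta)$ acts as $M-(\omega_k+\zeta)^2$. We will construct a holomorphic function and estimate it in three ways.

\medskip
{\sl a) A point where it is not small.} For $\im\zeta>0$ put
\begin{equation}
\Delta_0(\zeta)=\det\big(1+\mathcal D(\zeta)^{-1}(B-\mathcal S(\zeta))\big).
\end{equation}
This is a holomorphic Fredholm determinant, because $g$ is of trace class on $\ell^2$ and $\sum_k\|(M-(\omega_k+\zeta)^2)^{-1}\|$ converges locally uniformly. Replacing $\zeta$ by $\zeta+2\pi/T$ conjugates $\mathcal D$ and $\mathcal S$ by $e^{2\pi it/T}$, so $\Delta_0$ has the period $2\pi/T$. As $\im\zeta\to\infty$ the sum tends to zero, and $\mathcal S$ stays bounded since the delay is nonnegative. Hence $\Delta_0\to1$.

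Thus $\Delta_0$ is a holomorphic function of $e^{i\zeta T}$ in the unit disc, equal to $1$ at the center. By the maximum principle there is $\zeta_0$ with $\im\zeta_0=\rho/4$, $|\operatorname{Re}\zeta_0|\le\pi/T$ and $|\Delta_0(\zeta_0)|\ge1$. For large $r$ we have $|\zeta_0|\le\rho/3$.

We use Lemma~\ref{l1} with this $\zeta_0$. Let $\mathcal G(\zeta)$ act on the $k$-th Fourier mode as $G_{\omega_k}(\zeta)$, and put
\begin{equation}
\Delta(\zeta)=\det\big(1+\mathcal G(\zeta)(B-\mathcal S(\zeta))\big),\qquad|\zeta|<2\rho.
\end{equation}
The map $g:\ell^2\to\ell^2_b$ is of trace class. So by Lemma~\ref{l1}c) the operator after the $1$ is holomorphic in the trace norm, and $\Delta$ is holomorphic. By Lemma~\ref{l1}b),
\begin{equation}
|\Delta(\zeta_0)|=|\Delta_0(\zeta_0)|\ge1.\label{low}
\end{equation}

{\sl b) An upper bound.} Let $|\zeta|=\rho$. From Lemma~\ref{l1}d), \eqref{L} and $\sum_k(1+\omega_k^2)^{-1}\le CT$ we get $\cL(\mathcal GB)\le CR^dT\ln(2/|\im\zeta|)$. Since $\rho T=r/2$, the norm of $\mathcal S$ as a map into $L^2([0,T];\ell^2_b)$ is at most
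\[
CD\big(e^{\epsilon r}+\sqrt T\,e^{r/2-2r/3}\big)e^{\epsilon r}\le CDe^{2\epsilon r}.
\]
Consequently
\begin{equation}
\ln|\Delta(\zeta)|\le CR^dT\ln\frac2{|\im\zeta|}+D\big(2\epsilon r+\ln(CD)\big).\label{up}
\end{equation}

{\sl c) The zeros.} Let $\zeta=\omega_k$ with $|\omega_k|\le\rho/3$. Then $f_i=e^{i\zeta t}w_i$ is periodic, and
\[
(\mathcal D(\zeta)+B)f_i=e^{i\zeta t}h_i=\mathcal S(\zeta)f_i.
\]
By Lemma~\ref{l1}a), the $D$ independent functions $f_i$ lie in the kernel of $Z(\zeta)=1+\mathcal G(B-\mathcal S)$ at this point. Let $\Pi$ be the orthogonal projection on their span. Then $Z(\zeta)\Pi$ is divisible by $\zeta-\omega_k$, so $Z$ has the right factor $1-\Pi+(\zeta-\omega_k)\Pi$. Hence $\Delta$ has a zero of order at least $D$ at $\omega_k$. The number of these points is at least $\rho T/(3\pi)-1\ge r/20$.

\medskip
We now apply the Poisson--Jensen formula in the disc $|\zeta|\le\rho$ at the point $\zeta_0$. The Poisson kernel is at most $2$ there, and the logarithm in \eqref{up} is integrable on the circle. Each zero found in c) has a Blaschke factor of modulus at most $3/5<e^{-1/2}$ at $\zeta_0$. Together with \eqref{low} this gives
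\begin{equation}
0\le C_1R^d\frac r{2\rho}+D\big(2\epsilon r+\ln(CD)\big)-\frac{Dr}{40},
\end{equation}
where $C_1$ does not depend on $R$, $D$ or $r$. Since $1/40-2\epsilon=1/200$, this is false for $D=\lfloor100C_1R^d/\rho\rfloor+1$ and all large $r$. \hfill$\square$

\section{Many-frequency localized excitations}

Let us return to the nonlinear equations and prove Theorem~\ref{t1}. We call a family of confined solutions {\sl $r$-narrow at time $t$} if any two of its states are within $e^{-r}$ of each other throughout $[t-r/(2\rho),t]$. Put $\gamma=\epsilon/3$.

\begin{lemma}\label{l3}
For $r\ge C_R$, a family which is $r$-narrow at time $t$ can be divided into at most $e^{Dr}$ parts, each of diameter at most $e^{-(1+3\gamma/4)r}$ at time $t$.
\end{lemma}

\noindent{\sl Proof.} We may take $t=T=r/(2\rho)$. Fix a member $X$ of the family and put $B=DN(X)$. For any member $Y$ put $w=e^r(Y-X)$. The functions $w,\dot w$ are bounded by $1$ in $\ell^2$ and by $C_Re^r$ in $\ell^2_{\beta/2}$. H\"older's inequality and \eqref{n2} give
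\begin{equation}
\|w\|_b+\|\dot w\|_b\le C_Re^{\epsilon r/2},\qquad\|\ddot w+Mw+Bw\|_b\le C_Re^{-r+\epsilon r/2}.\label{wb}
\end{equation}
We regard the functions $w$ as points in the unit ball of $L^2([T-1,T];\ell^2)$.

Suppose that we can choose $2D$ of them, $w^1,\dots,w^{2D}$, each at a distance larger than $e^{-\gamma r}$ from the span of the preceding ones. The map $(a_i)\mapsto\sum a_iw^i$ on $\R^{2D}$ then has singular values $\sqrt{2D}\ge s_1\ge\dots\ge s_{2D}$ whose product is at least $e^{-2\gamma Dr}$. It follows that
\[
s_D\ge(2D)^{-1/2}e^{-2\gamma r}\ge e^{-\epsilon r}.
\]
Let $w_1,\dots,w_D$ be the combinations given by the first $D$ unit singular vectors, and put $\psi_j=w_j/s_j^2$. By \eqref{wb} they satisfy all conditions of Lemma~\ref{l2}, which is impossible.

So all the $w$ lie within $e^{-\gamma r}$ of one subspace of dimension less than $2D$. Its unit ball is covered by $(3e^{\gamma r})^{2D}\le e^{Dr}$ balls of radius $e^{-\gamma r}$. This divides the family into parts in which the functions $w$ differ by at most $4e^{-\gamma r}$ in $L^2$. Now \eqref{obs} gives the claim. \hfill$\square$

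\medskip
We iterate this lemma. Put $\sigma=\gamma/(4L)$ and $r'=(1+\gamma/2)r$. By \eqref{lip} each part keeps a diameter at most $e^{-r'}$ during $[t,t+\sigma r]$. In particular it is again $r$-narrow at time $t+\sigma r$. Let $m$ be the least integer with $m\sigma\ge(1+\gamma/2)/(2\rho)$. After $m$ steps we have at most $e^{mDr}$ parts, each $r'$-narrow at time $t+m\sigma r$. Neither $m$ nor $\sigma$ depends on $R$.

Choose $r_0$ large enough for Lemma~\ref{l3}, and put
\[
t_0=\frac{r_0}{2\rho},\qquad r_{k+1}=(1+\gamma/2)r_k,\qquad t_{k+1}=t_k+m\sigma r_k.
\]
The confined states form a compact set. So by \eqref{lip} the solutions confined on $[0,t_k]$ can be divided into $C_R$ families which are $r_0$-narrow at time $t_0$. By induction they can be divided into $C_R\exp(Dt_k/\sigma)$ families which are $r_k$-narrow at time $t_k$.

Given $T\ge t_0$, take the largest $k$ with $t_k\le T$ and apply this to the last $t_k$ units of $[0,T]$. Since $r_{k+1}-r_0=\gamma(t_{k+1}-t_0)/(2m\sigma)$, we have $r_k\ge cT-C_R$. Thus the {\sl final} states of the solutions confined on $[0,T]$ are covered by $C_Re^{DT/\sigma}$ sets of diameter $C_Re^{-cT}$. Time reversal turns final states into initial states, and for $T<t_0$ there is nothing to prove. Since $D\le CR^d$ and $K\subset K_T$ for all $T$, Theorem~\ref{t1} is proved.

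\medskip
Let us apply it to a confined NLE which is almost periodic in time. Let $n\le\infty$ be the largest number of rationally independent frequencies in its Fourier series. The closure of its orbit is a compact abelian group of topological dimension $n$ \cite{c67}, and topological dimension does not exceed box dimension. We find
\begin{equation}
n\le CR^d.\label{nbound}
\end{equation}
In particular there are no exponentially localized tori of infinite dimension. No Diophantine condition and no smoothness of the torus are needed for \eqref{nbound}.

The theorem also says something about finite times. Let the initial state be random, and suppose that $p$ of its coordinates have a bounded joint density. Then the probability that \eqref{conf} holds up to time $T$ is at most a constant times $\exp(-(cp-CR^d)T)$.

Let us check that the order $R^d$ in Theorem~\ref{t1} cannot be lowered. In \eqref{nn} take $\Phi(z)=\phi_2z^2/2$ with small $\phi_2$. Take a smooth double well potential with $V'(z)=z$ for $|z|\le1/3$ and $V'(z)=4(z-1)$ for $|z-1|\le1/3$. Let $\chi$ be the indicator of $|l|\le R$, and let $N_R$ be the number of these sites. As long as $|X_l-\chi_l|\le1/3$, the equations are exactly
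\[
\ddot X+M'X=4\chi,\qquad M'=1+3\chi-\phi_2\nabla^2,
\]
with the lattice Laplacian $\nabla^2$. A Neumann series gives a static solution with $|X_l-\chi_l|\le C\phi_2g_l$, where $\beta=1$ and $C$ depends only on $d$. The operator $M'$ has $N_R$ eigenvalues in $[4,4+4d\phi_2]$. Outside the ball their eigenvectors $u$ obey $|u_l|\le\frac43d\phi_2\max_{|m-l|\le1}|u_m|$, so they are bounded by a multiple of $g$. Thus for $A=2$ the set $K$ contains a ball of dimension $2N_R$, for every $R$.

Nor can we admit flat bands. If $\det(\hat M(q)-E)\equiv0$, then $\hat M(q)-E$ has a nonzero null vector whose entries are trigonometric polynomials. This is a finitely supported eigenvector of $M$. In the harmonic lattice, small superpositions of any number of its translates are confined for all times, and $K$ has infinite dimension.

\section{The decay of differences in the tails}

Chaos requires that different solutions converge to each other in the past. Let us show that exponential convergence is incompatible with localization.

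\begin{lemma}\label{l4}
Under the assumptions of Theorem~\ref{t2}, let $x(t),y(t)$ be two solutions in $K$ with $\|x(t)-y(t)\|=O(e^{\lambda t})$ as $t\to-\infty$, for some $\lambda>0$. Then $x=y$.
\end{lemma}

\noindent{\sl Proof.} We rescale time so that $\phi_2=1$, and put $w=X-Y$, $\alpha=\beta/4$. In this proof the constants may depend on the two solutions, but not on the parameter $\kappa$ below. We have
\begin{gather}
\ddot w+Mw=f,\qquad|f_l|\le Ce^{-\beta|l|}\sum_{|m-l|\le1}|w_m|,\label{wf}\\
\sum_le^{\alpha|l|}(|w_l|+|\dot w_l|)\le C\min(1,e^{\lambda t/2}).\label{wdec}
\end{gather}
The last bound follows by taking the geometric mean of \eqref{conf} and the assumed decay. For $0<\eta<\lambda/2$ and $\kappa\ge0$ let $I(\kappa,\eta)$ be the norm of $e^{\kappa l_1-\eta t}w_l(t)$ in $L^2(\R\times\Z^d)$. It is finite for $\kappa=0$. We improve the spatial decay step by step, as in proofs of the absence of embedded eigenvalues \cite{fh82,im14}. The claim is
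\begin{equation}
I(\kappa+\alpha,\eta)\le C\,I(\kappa,\eta),\label{step}
\end{equation}
provided that $I(\kappa,\eta)<\infty$ for all $\eta\in(0,\lambda/2)$.

By \eqref{wf}, for $0\le\kappa'\le3\alpha$,
\begin{equation}
\|e^{(\kappa+\kappa')l_1+\alpha|l|-\eta t}f\|_{L^2}\le Ce^\kappa I(\kappa,\eta).\label{fb}
\end{equation}
Fix a real wave vector $q$ with $q_1=0$. In the strip $0<\im z<\lambda/2$ we define
\[
\hat w_j(z)=\int\sum_{l:\,l_1=j}e^{izt-iq\cdot l}w_l(t)\,dt,
\]
and $\hat f_j$ in the same way. Put $\omega_-^2=v_2+4\sum_{i\ge2}\sin^2(q_i/2)$ and $\omega_+^2=\omega_-^2+4$. Then
\begin{equation}
\hat w_{j+1}=(\xi+\xi^{-1})\hat w_j-\hat w_{j-1}-\hat f_j,\qquad\xi+\xi^{-1}=\omega_-^2+2-z^2.\label{map}
\end{equation}
Without $\hat f$ this is the tail mapping of \cite{f94}, taken at a complex frequency. We choose the root with $|\xi|=e^{-k(z)}<1$, which is holomorphic for $\im z>0$ and satisfies
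\begin{equation}
4\cosh k(z)=|z-\omega_-||z+\omega_-|+|z-\omega_+||z+\omega_+|.\label{k}
\end{equation}
The bounded solution of \eqref{map} is
\begin{equation}
\hat w_j=\sum_m\frac{\xi^{|j-m|}}{\xi^{-1}-\xi}\,\hat f_m.\label{green}
\end{equation}

Let us consider the radiated amplitude $a(z)=\sum_m\xi^{-m}\hat f_m(z)$. It is holomorphic in the part $\Omega$ of the strip where $k(z)<\kappa+3\alpha$. Indeed, \eqref{fb} at two neighbouring values of $\eta$ and the Cauchy--Schwarz inequality give locally uniform convergence for $m\ge0$. For $m<0$ it follows from \eqref{wf} and \eqref{wdec}. Where $k(z)<\alpha$, we may insert \eqref{map} and sum by parts thanks to \eqref{wdec}. This gives $a(z)=0$.

Every component of $\Omega$ contains such points. By \eqref{k}, $k$ extends continuously to the real axis and increases with $\im z$. On the real axis $\cosh k$ is a convex function of $z^2$, equal to $1$ on the band. So from any point of $\Omega$ we can move down to the real axis, and then along it to the band, without increasing $k$. This path, lifted slightly above the axis, stays in $\Omega$ and ends where $k<\alpha$. Thus $a=0$ in all of $\Omega$.

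We now distinguish two cases, and use Young's inequality for sequences in each.

a) If $k(z)\le\kappa+2\alpha$, we subtract $\xi^ja(z)/(\xi^{-1}-\xi)=0$ from \eqref{green} and obtain
\[
\hat w_j=-\sum_{p\ge1}\frac{\xi^{-p}-\xi^p}{\xi^{-1}-\xi}\,\hat f_{j+p}.
\]
The $p$-th coefficient is at most $pe^{(p-1)k}$ in modulus. Hence
\[
\|e^{(\kappa+3\alpha)j}\hat w_j\|_{\ell^2}\le Ce^{-\kappa}\|e^{(\kappa+3\alpha)j}\hat f_j\|_{\ell^2}.
\]

b) If $k(z)>\kappa+2\alpha$, then $|\xi^{-1}-\xi|\ge2\sinh k\ge ce^\kappa$, and \eqref{green} gives
\[
\|e^{(\kappa+\alpha)j}\hat w_j\|_{\ell^2}\le Ce^{-\kappa}\|e^{(\kappa+\alpha)j}\hat f_j\|_{\ell^2}.
\]

In both cases we have a bound for $e^{(\kappa+\alpha)j}\hat w_j$ on $j\ge0$. We square it, integrate over $q$ and over $\im z=\eta$, and use Plancherel's theorem and \eqref{fb}. The factors $e^{-\kappa}$ and $e^\kappa$ cancel. The sites with $l_1<0$ contribute at most $I(\kappa,\eta)$. This proves \eqref{step}.

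Iteration gives $I(p\alpha,\eta)\le C^pI(0,\eta)$ for all integers $p\ge0$. Hence $w_l\equiv0$ whenever $e^{\alpha l_1}>C$. Suppose now that $w_l\equiv0$ for all $l_1>j$, and let $l_1=j$. Subtracting the equations of motion of the two solutions at the site $l+e_1$ leaves
\[
\Phi'(X_{l+e_1}-X_l)=\Phi'(Y_{l+e_1}-Y_l).
\]
Since $\Phi'$ is strictly increasing, $w_l\equiv0$. Descending in $j$ we find $w=0$. \hfill$\square$

\medskip
By time reversal the lemma also holds for $t\to+\infty$. Thus a breather may be unstable, but no orbit which leaves it exponentially can stay exponentially localized. In particular $K$ contains no homoclinic or heteroclinic orbit with exponential approach to a breather, and no Smale horseshoe.

\section{Chaotic localized excitations}

Let us prove Theorem~\ref{t2}. Let $F:K\to K$ be the time-one map, and let $J(x)$ be the time-one map of the equations linearized about the solution through $x$. The operator $J(x)$ on $\ell^2\times\ell^2$ is invertible and depends continuously on $x$ in norm. By \eqref{n2} with $b=0$, \eqref{lip} and Gronwall's inequality,
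\begin{equation}
\|Fy-Fx-J(x)(y-x)\|\le C\|y-x\|^2,\qquad x,y\in K.\label{quad}
\end{equation}
By \eqref{n1} the operator $DN(X)$ is compact. Duhamel's formula then shows that $J^n(x)=J(F^{n-1}x)\cdots J(x)$ differs by a compact operator from the propagator of the harmonic lattice. The latter has norm at most $C(1+n)$, since $M\ge0$. So the essential norm of $J^n(x)$ grows at most linearly.

By Theorem~\ref{t1} the set $K$ has finite box dimension. By Lemma~\ref{l4} and \eqref{lip}, no two distinct points of $K$ approach each other exponentially under $F^{-n}$. We show in the Appendix that these properties force the entropy of every ergodic invariant measure to vanish. The variational principle \cite{walters} then gives zero topological entropy, and Theorem~\ref{t2} is proved.

Both inputs are needed in this argument. Lemma~\ref{l4} alone would allow information to rise from arbitrarily small scales at a subexponential rate. It is the finite dimension which excludes this.

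\section{Conclusion}

A dispersive phonon spectrum restricts the exponentially localized motions of a lattice, whatever its anharmonic terms are. These motions form a set whose dimension is at most proportional to the volume of the excited region. An almost periodic NLE therefore has finitely many frequencies, bounded by \eqref{nbound}. In nearest neighbour lattices with a strictly convex interaction, no NLE of this kind is chaotic in the sense of positive entropy. This covers the $\phi^4$, sine-Gordon and Morse lattices with harmonic coupling, as well as convex Fermi--Pasta--Ulam lattices, at all amplitudes and couplings and in all dimensions. For a chain with $V=0$ the same proofs apply to the bond variables $X_{l+1}-X_l$, whose equations also have the form \eqref{eom}. This includes excitations which carry a static step in the displacements.

Let us note what has not been shown. We have not proved that $n=1$, and our results do not decide whether a given lattice has a quasiperiodic NLE. We have required exponential localization uniformly in time, so that slower tails and moving excitations are not covered. Zero entropy also does not imply almost periodicity. Finally, there is no conflict with the chaotic breathers of \cite{cdrt98}, which live in finite chains on a background of phonons. Our result says that in the infinite lattice such chaos cannot persist with exponentially decaying tails.

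\appendix
\section{}

Let us prove that, under the conditions collected in Section 7, every ergodic $F$-invariant probability measure $\mu$ on $K$ has zero entropy. We use the Lyapunov norms of Pesin theory and Ma\~n\'e's partition by return times \cite{m81b}. We give the argument in full, because the usual infinite-dimensional theory \cite{by17} assumes that the essential growth rate is negative, which is not the case here.

We need the multiplicative ergodic theorem for a continuous injective cocycle over a homeomorphism of a compact metric space \cite{t87,ll10}. It states that the Lyapunov exponents above the essential growth rate are isolated, have finite multiplicity, and come with a measurable invariant splitting. Our essential rate is at most $0$. Let $\lambda>0$ not be an exponent. Then there are numbers $0<\lambda_-<\lambda<\lambda_+$ and, for almost every $x$, an invariant splitting $v=v^++v^-$ with bounded projections, such that
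\[
|v^+|_x=\sup_{n\ge0}e^{\lambda_+n}\|J^{-n}(x)v^+\|,\qquad|v^-|_x=\sup_{n\ge0}e^{-\lambda_-n}\|J^n(x)v^-\|
\]
are bounded norms on the two subspaces. The first subspace may be trivial. Put $|v|_x=\max(|v^+|_x,|v^-|_x)$, and let $\ell(x)\ge1$ be the least constant with $|v|_x\le\ell(x)\|v\|$. The function $\ell$ is measurable and finite almost everywhere. Directly from the definitions,
\begin{equation}
\|v\|\le2|v|_x,\qquad|J(x)v^+|_{Fx}\ge e^{\lambda_+}|v^+|_x,\qquad|J(x)v^-|_{Fx}\le e^{\lambda_-}|v^-|_x.\label{lyap}
\end{equation}
Moreover $|J(x)v|_{Fx}\le\max(\|J(x)\|,e^{\lambda_+})|v|_x$. Since $J^{-1}$ is bounded on $K$, we get $\ell(Fx)\le\Gamma\ell(x)$ with a constant $\Gamma\ge1$. We take $\Gamma$ to be a Lipschitz constant of $F$ as well.

Choose $\ell_0$ so that $\Lambda=\{\ell\le\ell_0\}$ has positive measure, and let $\tau$ be the first return time to $\Lambda$. We cut each set $\Lambda\cap\{\tau=k\}$ into pieces of diameter at most $\delta\Gamma^{-2k}$, with a small $\delta$ fixed below. As $K$ has finite box dimension, $e^{O(k)}$ pieces suffice. We add the complement of $\Lambda$, and refine by an arbitrary finite Borel partition. The resulting partition $\mathcal P$ has finite entropy, because $\int_\Lambda\tau\,d\mu=1$ by Kac's lemma.

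Let $x$ be a typical point, and let $y\in K$ have the same $\mathcal P$-itinerary as $x$ at all negative times. Put $w_j=F^jy-F^jx$, and measure $w_j$ in the norm at $F^jx$. For $j<0$ let $i\le j$ be the last visit of $x$ to $\Lambda$, and let $k=\tau(F^ix)\ge j+1-i$. Then $\|w_j\|\le\delta\Gamma^{-k}$ and $\ell(F^{j+1}x)\le\ell_0\Gamma^k$. By \eqref{quad}, for small $\delta$,
\begin{equation}
|w_{j+1}-J(F^jx)w_j|\le2C\delta\ell_0|w_j|\le\min(e^{\lambda_+}-e^\lambda,\,e^\lambda-e^{\lambda_-})\,|w_j|.
\end{equation}
Combine this with \eqref{lyap}. If $w_j$ lies in the cone $|w^+|\ge|w^-|$, then so does $w_{j+1}$, and $|w_{j+1}|\ge e^\lambda|w_j|$. If $w_{j+1}$ lies outside the cone, then $|w_{j+1}|\le e^\lambda|w_j|$. So $e^{-\lambda j}|w_j|$ is first nonincreasing and then nondecreasing, and
\begin{equation}
e^{-\lambda j}|w_j|\le\max\big(e^{\lambda n}|w_{-n}|,\,|w_0|\big),\qquad-n\le j\le0.\label{cone}
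\end{equation}
By the ergodic theorem the gaps between visits to $\Lambda$ near time $-n$ are $o(n)$. Hence $\ell(F^{-n}x)\le e^{\lambda n}$ for large $n$. If in addition $\|w_{-n}\|\le e^{-2\lambda n}$, then \eqref{cone} gives
\begin{equation}
\|F^jy-F^jx\|\le C(x)e^{\lambda j},\qquad-n\le j\le0.\label{back}
\end{equation}

Let $d_n(x)$ be the supremum of $\|y-x\|$ over all $y$ which have the same past itinerary as $x$ and satisfy $\|w_{-n}\|\le e^{-2\lambda n}$. Then $d_n(x)\to0$. Otherwise compactness would give a limit point $y\ne x$ which satisfies \eqref{back} for all $j\le0$, contrary to Lemma~\ref{l4}.

Let $D'$ exceed the box dimension of $K$. For large $N$ there is a partition $\mathcal Q_N$ of $K$ into at most $e^{2\lambda D'N}$ sets of diameter at most $e^{-2\lambda N}$. Write $\mathcal P_n=F^{-n}\mathcal P$ and $\mathcal P_{<n}=\bigvee_{j<n}\mathcal P_j$, and denote the entropy of partitions by $\mathsf H$. The chain rule and the invariance of $\mu$ give
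\begin{equation}
N\,h_\mu(F,\mathcal P)=\mathsf H(\mathcal P_1\vee\dots\vee\mathcal P_N\mid\mathcal P_{<1})\le2\lambda D'N+\sum_{n=1}^N\mathsf H(\mathcal P\mid\mathcal P_{<0}\vee F^n\mathcal Q_N).\label{chain}
\end{equation}
The atom of $\mathcal P_{<0}\vee F^n\mathcal Q_N$ through $x$ lies within $d_n(x)$ of $x$. Therefore, along any sequence with $N\ge n\to\infty$, the conditional expectations of a continuous function converge to that function in $L^1(\mu)$. By density the same holds for the indicator of each element $E$ of $\mathcal P$. The contribution of $E$ to the conditional entropy thus tends to zero. By Jensen's inequality it is bounded by $-\mu(E)\ln\mu(E)$, which is summable over $E$.

So the terms of the sum in \eqref{chain} tend to zero as $n\to\infty$, uniformly in $N\ge n$. Dividing by $N$ we obtain $h_\mu(F,\mathcal P)\le2\lambda D'$. Since $\mathcal P$ refines an arbitrary finite partition, $h_\mu(F)\le2\lambda D'$. As $\lambda$ can be taken arbitrarily small, $h_\mu(F)=0$.

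\end{document}
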